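\documentclass[10pt]{amsart}

\usepackage[tmargin=1in,bmargin=1in,lmargin=1.4in,rmargin=1.4in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{theorem}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em,itemsep=0.5ex}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
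\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\bGW}{\mathbf{GW}}
\newcommand{\sGW}{\mathcal{GW}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\fib}{fib}
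\DeclareMathOperator{\Spec}{Spec}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}
\setcounter{tocdepth}{1}

\title{The motivic Euler characteristic via form functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Raksit proved that the motivic Euler characteristic of a smooth projective variety is the Grothendieck-Witt class of its Hodge cohomology. We give a short proof of this theorem and of its version over a regular base. A formal argument moves the computation to a category of derived categories with duality, where it reduces to Grothendieck duality for the diagonal. The proof uses no orientations, Euler classes or motivic pushforward maps. It gives the formula in the Grothendieck-Witt group of the base itself, and does not require $2$ to be invertible.
\end{abstract}

\maketitle

\tableofcontents

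\section{Introduction}

Let $B$ be a regular noetherian separated scheme of finite Krull dimension, for instance the spectrum of a field, and let $\pi:X\to B$ be smooth and projective. Write $\SH(B)$ for the stable motivic homotopy category and $1_B$ for its unit. Since $\Sigma^\infty_\T X_+$ has a dual in $\SH(B)$ \cite[Corollary 6.13]{Hoyois}, its identity map has a trace, the \emph{Euler characteristic} $\chi(X/B)\in\End(1_B)$. Hermitian K-theory provides a homomorphism
\[
u:\End(1_B)\to\GW(B)
\]
to the Grothendieck-Witt group of perfect complexes with a nondegenerate symmetric form. Over a field, $u$ is Morel's isomorphism. Our subject is the theorem of Levine and Raksit that identifies $u(\chi(X/B))$ with the following form. Here and below, all functors on complexes of sheaves are derived.

\begin{construction}\label{con:Hodge}
Let $\pi$ have relative dimension $d$. Multiplying in the graded commutative algebra $\bigoplus_j\Omega^j_{X/B}[j]$ and projecting to the last summand gives a nondegenerate symmetric form $\wedge$ with values in $\Omega^d_{X/B}[d]$. The trace map $\Tr:\pi_*\Omega^d_{X/B}[d]\to\sO_B$ turns it into a nondegenerate symmetric form, again written $\Tr$, on
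\[
\Hdg(X/B):=\bigoplus_{j=0}^d\pi_*\Omega^j_{X/B}[j].
\]
The sign of the trace map is fixed as usual, by requiring $\Tr(h^d)=1$ for the hyperplane class $h\in \rH^1(\P^d,\Omega^1)$. If the relative dimension is not constant, we sum over the components of $X$.
\end{construction}

\begin{theorem}\label{thm:Main}
We have $u(\chi(X/B))=[\Hdg(X/B),\Tr]$ in $\GW(B)$.
\end{theorem}

\begin{corollary}\label{cor:Field}
If $X$ is smooth and projective over a field $k$, then
\[
\chi(X/k)=\Big[\bigoplus_{i,j}\rH^i(X,\Omega^j_{X/k})[j-i],\ \Tr\Big]\in\GW(k).
\]
\end{corollary}

This formula was proposed by Serre, and for $k$ perfect of characteristic not two it is \cite[Theorem 1.3]{LR}. For a base $B$ on which $2$ is invertible, \cite[Theorem 8.6]{LR} gives the identity of Theorem~\ref{thm:Main} in the Witt group $\W(B)$, and gives it in $\GW(B)$ provided that $\GW(B)\to\K_0(B)\times\W(B)$ is injective. We recover all parts of that theorem in \S\ref{sec:Hodge}.

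The proof in \cite{LR} computes the trace inside $\SH(B)$. An explicit form of Atiyah duality expresses it as the pushforward of an Euler class; this is the motivic Gau{\ss}-Bonnet formula. Most of the work goes into constructing twisted pushforwards for $\mathrm{SL}$-oriented theories and proving a uniqueness theorem that identifies them with those of coherent duality. The uniqueness theorem is applied separately to K-theory and to Witt theory, which accounts for the injectivity hypothesis.

We compute the trace in a different category, so that there are never two pushforwards to compare. There are three steps.
\begin{enumerate}
\item Hermitian K-theory is functorial for all duality-preserving functors between derived categories of schemes. The $B$-linear ones are the morphisms of a symmetric monoidal $\infty$-category $\sF_B$. For formal reasons, if $X$ is dualizable in $\sF_B$, then its Euler characteristic there represents $u(\chi(X/B))$.
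\item The scheme $X$ is dualizable in $\sF_B$, with coevaluation the structure sheaf $\sO_\Delta$ of the diagonal and with evaluation $\pi_*\Delta^*$. Its Euler characteristic is therefore $\pi_*\Delta^*\sO_\Delta$.
\item The complex $\Delta^*\sO_\Delta$ has the same Grothendieck-Witt class as its homology, which is $\bigoplus_j\Omega^j_{X/B}[j]$.
\end{enumerate}
We never need to know what the dual of $\Sigma^\infty_\T X_+$ is, and we neither use nor reprove the Gau{\ss}-Bonnet formula or the uniqueness theorem. The main inputs are the universal property of $\SH(B)$, the three properties that make hermitian K-theory a motivic spectrum, and classical Grothendieck duality. They are stated in Theorems~\ref{thm:Robalo}, \ref{thm:GW} and~\ref{thm:GD}.

\begin{remark}
Several of the ideas come from earlier work. The adjunction in step (i) is a variant of Robalo's bridge from motives to noncommutative motives \cite{Robalo}. Hoyois--Land \cite{HL} use a hermitian version of that bridge to construct motivic spectra, and Calm\`es--Harpaz--Nardin \cite{CHN} construct a related realization functor. The results of \cite{CHN} are also what allows us to include characteristic two.

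Without forms, step (ii) is the familiar fact that the Euler characteristic of a smooth proper dg category is its Hochschild complex; see Cisinski--Tabuada \cite[\S8.5]{CT}. The form that we find on this complex is that of Alonso--Jerem\'ias--Lipman \cite{AJL}. Arcila-Maya, Bethea, Opie, Wickelgren and Zakharevich \cite{ABOWZ} showed that it represents $\chi(X/k)$ in characteristic zero, by comparing it with the Hodge form and then invoking \cite{LR}. We argue in the opposite direction.

Step (iii) is a standard sublagrangian reduction; compare Bachmann--Wickelgren \cite[\S2.1]{BW}. Their comparison of Euler classes gives another route to the theorem over a field, which still passes through the Gau{\ss}-Bonnet formula \cite[Remark 1.6]{LR}.
\end{remark}

\subsection*{Outline}
In \S\ref{sec:Compare}, we prove the formal comparison of Euler characteristics. In \S\ref{sec:Forms}, we define $\sF_B$ and check that the comparison applies to hermitian K-theory. Steps (ii) and (iii) are carried out in \S\ref{sec:Dual} and \S\ref{sec:Hodge}.

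\section{Comparison of Euler characteristics}\label{sec:Compare}

In this section, we show that the action of $\chi(X/B)$ on a cohomology theory can be computed in any symmetric monoidal $\infty$-category to which the theory extends and in which $X$ has a dual.

\begin{notation}
For a dualizable object $A$ of a symmetric monoidal $\infty$-category, $\chi(A)$ is the homotopy class of the composite
\[
\one\to A\otimes A^\vee\simeq A^\vee\otimes A\to\one
\]
of coevaluation, symmetry and evaluation. Dualizability and $\chi$ depend only on the homotopy category. They are preserved by symmetric monoidal functors and by passage to the opposite category.

We write $\Sm_B$ for the category of smooth separated $B$-schemes of finite type, with monoidal structure $\times=\times_B$. We write $\Spc_\bullet$ for the $\infty$-category of pointed spaces, and $\rH_\bullet(B)\subset\Fun(\Sm_B^\op,\Spc_\bullet)$ for that of $\A^1$-invariant Nisnevich sheaves. Finally, $\T:=\A^1/\G_m$.
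\end{notation}

For an object $T$ of a presentably symmetric monoidal $\infty$-category $\sH$, let $\Sp_T(\sH)$ be the $\infty$-category of sequences $(E_n)_{n\ge0}$ in $\sH$ with equivalences $E_n\simeq\Omega_TE_{n+1}$.

\begin{theorem}[{\cite[Proposition 2.9 and Corollary 2.22]{Robalo}}]\label{thm:Robalo}
Suppose that the cyclic permutation of $T^{\otimes3}$ is homotopic to the identity. Then $\Sigma^\infty_T:\sH\to\Sp_T(\sH)$ is the universal colimit-preserving symmetric monoidal functor that inverts $T$, and this identification is natural in $\sH$. Thus a colimit-preserving symmetric monoidal functor $F:\sH\to\sH'$ with right adjoint $G$ extends to a symmetric monoidal functor $\Sp_T(\sH)\to\Sp_{FT}(\sH')$ whose right adjoint applies $G$ levelwise.
\end{theorem}

The hypothesis holds for $\T\in\rH_\bullet(B)$ \cite[\S4]{Voevodsky}, and $\SH(B)=\Sp_\T(\rH_\bullet(B))$.

\begin{definition}\label{def:CSpectrum}
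Let $\sC$ be a small symmetric monoidal $\infty$-category and $\iota:\Sm_B^\op\to\sC$ a symmetric monoidal functor. Call a functor $E:\sC\to\Spc_\bullet$ \emph{motivic} if the presheaf $E(A\otimes\iota(-))$ lies in $\rH_\bullet(B)$ for every $A\in\sC$, and set
\[
(\Omega_\T E)(A):=\fib\big(E(A\otimes\iota\A^1)\to E(A\otimes\iota\G_m)\big).
\]
A \emph{$\sC$-spectrum} $E$ is a sequence of motivic functors $E_n$ with equivalences $E_n\simeq\Omega_\T E_{n+1}$. It restricts to an object $\iota^*E\in\SH(B)$, with $[1_B,\iota^*E]=\pi_0E_0(\one)$.
\end{definition}

\begin{proposition}\label{prop:Compare}
Let $E$ be a $\sC$-spectrum, and let $X\in\Sm_B$ be such that $\Sigma^\infty_\T X_+\in\SH(B)$ and $\iota X\in\sC$ are both dualizable. Then for every $x\in[1_B,\iota^*E]=\pi_0E_0(\one)$,
\[
x\circ\chi(X/B)=\chi(\iota X)_*(x).
\]
\end{proposition}

\begin{proof}
Give $\Fun(\sC,\Spc_\bullet)$ the Day convolution product $\wedge$. The Yoneda functor $A\mapsto y(A):=\Map(A,-)_+$ and the left Kan extension functor $\iota_!$ are then symmetric monoidal \cite[\S4.8.1]{HA}. For a pointed presheaf $F$ on $\Sm_B$ and a functor $E':\sC\to\Spc_\bullet$, we have
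\begin{equation}\label{eqn:Adj}
\Map\big(y(A)\wedge\iota_!F,\,E'\big)\simeq\Map\big(F,\,E'(A\otimes\iota(-))\big),
\end{equation}
since both sides take colimits in $F$ to limits and they agree naturally on representables.

Choose a set $S$ of maps of pointed presheaves whose local objects form $\rH_\bullet(B)$. By \eqref{eqn:Adj}, the motivic functors are the local objects for the maps $y(A)\wedge\iota_!s$ with $A\in\sC$ and $s\in S$. This set of maps is stable under smashing with the generators $y(A')$. Hence the motivic functors form a symmetric monoidal localization $\sH$ of $\Fun(\sC,\Spc_\bullet)$ \cite[Proposition 2.2.1.9]{HA}, and $\iota_!$ induces a symmetric monoidal functor $\rH_\bullet(B)\to\sH$ whose right adjoint is restriction along $\iota$.

By \eqref{eqn:Adj} with $F=\T$, the objects of $\Sp_{\iota_!\T}(\sH)$ are the $\sC$-spectra. Theorem~\ref{thm:Robalo} now gives symmetric monoidal functors
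\[
\SH(B)\xr{\ \lambda\ }\Sp_{\iota_!\T}(\sH)\xleftarrow{\ \rho\ }\sC^\op,
\]
where $\lambda$ is left adjoint to $\iota^*$ and $\rho$ is induced by $y$. As $\iota_!(X_+)\simeq y(\iota X)$, the objects $\lambda(\Sigma^\infty_\T X_+)$ and $\rho(\iota X)$ are equivalent. Taking their Euler characteristics, we get
\[
\lambda(\chi(X/B))=\rho(\chi(\iota X)).
\]
Precompose with this endomorphism in $[\one,E]\simeq[1_B,\iota^*E]=\pi_0E_0(\one)$. The left side acts by $x\mapsto x\circ\chi(X/B)$, by adjunction. The right side acts by $\chi(\iota X)_*$, by the Yoneda lemma.
\end{proof}

\section{Hermitian K-theory and form functors}\label{sec:Forms}

In this section, we define the $\infty$-category $\sF_B$ and observe that the usual construction of the hermitian K-theory spectrum produces an $\sF_B$-spectrum.

\subsection{Preliminaries}

\begin{notation}
For $Y\in\Sm_B$, let $\D(Y)$ be the quasi-coherent derived $\infty$-category and $\Perf(Y)$ the subcategory of perfect complexes. We index homology sheaves $\rH_j$ homologically. Let $L$ be a shift of a line bundle on $Y$, and put $D_L:=\sHom(-,L)$. A pairing $F\otimes G\to L$ of perfect complexes is \emph{perfect} if its adjoint $F\to D_LG$ is an equivalence.

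A \emph{symmetric form} on $P\in\Perf(Y)$ is a point $\phi$ of $\Map(P\otimes P,L)^{hC_2}$, where $C_2$ exchanges the factors and acts trivially on $L$. If its underlying pairing is perfect, $(P,\phi)$ is a \emph{Poincar\'e complex}. A \emph{Lagrangian} is a map $F\to P$ in $\Perf(Y)$ with a nullhomotopy of $\phi|_F$ that makes $F\to P\to D_LF$ a fiber sequence.

We write $\bGW(Y,L)$ for the Grothendieck-Witt spectrum of $\Perf(Y)$ with these forms, and set $\GW(Y,L):=\pi_0\bGW(Y,L)$ and $\GW(Y):=\GW(Y,\sO_Y)$. This spectrum is a functor of the stable $\infty$-category with duality $(\Perf(Y),D_L)$ \cite{CDH1,CDH2}. Every Poincar\'e complex has a class in $\GW(Y,L)$, additive for orthogonal sums, and
\begin{equation}\label{eqn:Metabolic}
[P,\phi]=\hyp[F]\quad\text{if $F\to P$ is a Lagrangian,}
\end{equation}
where $\hyp:\K_0(Y)\to\GW(Y,L)$ is the hyperbolic homomorphism. When $2$ is invertible, this is the theory of Schlichting \cite{Schlichting}; see \cite[Appendix B]{CDH2}. For a field $k$ of any characteristic, $\GW(\Spec k)$ is the classical group $\GW(k)$, by \cite{HS} and \cite[\S1.3]{CDH3}.
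\end{notation}

Let $\beta$ be the Koszul complex $(\sO\xr{t}\sO)$ of the coordinate $t$ on $\A^1$, in degrees $1$ and $0$. Multiplication followed by projection to degree $1$ makes it an $\sO[1]$-valued Poincar\'e complex. Its restriction to $\G_m$ is zero.

\begin{theorem}\label{thm:GW}
Let $Y\in\Sm_B$ and let $L$ be a shifted line bundle on $Y$.
\begin{enumerate}
\item The presheaf $U\mapsto\bGW(U,L)$ on $\Sm_Y$ is a Nisnevich sheaf.
\item This presheaf is $\A^1$-invariant.
\item The external product with $\beta$ is an equivalence
\[
\bGW(Y,L)\xr{\sim}\fib\big(\bGW(Y\times\A^1,L[1])\to\bGW(Y\times\G_m,L[1])\big).
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are \cite[Corollary 4.4.2 and Theorem 6.3.1]{CHN}. Part (iii) is the projective line formula of \cite[\S6]{CHN}, rewritten by means of (i) and (ii) for the standard cover of $\P^1$. When $2$ is invertible, see also \cite[\S9]{Schlichting}.

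\subsection{Form functors}

Let $\sV$ be the symmetric monoidal $\infty$-category of presentable $\D(B)$-linear $\infty$-categories and colimit-preserving linear functors. The functor $\D:\Sm_B^\op\to\sV$ is symmetric monoidal, that is, $\boxtimes$ induces $\D(Y)\otimes\D(Y')\simeq\D(Y\times Y')$ \cite[Theorem 1.2]{BFN}. In particular, the external products of perfect complexes generate $\Perf(Y\times Y')$ as a thick subcategory.

Writing $\Delta$ for diagonal maps, we regard $\Delta_*L$ as a $C_2$-equivariant object of $\D(Y)\otimes\D(Y)$. By adjunction, a pairing $F\otimes G\to L$ is the same as a map $F\boxtimes G\to\Delta_*L$.

\begin{definition}\label{def:FormFunctor}
Consider a morphism $\Phi:\D(Y)\to\D(Y')$ in $\sV$ together with a $C_2$-equivariant map
\[
\eta:(\Phi\otimes\Phi)(\Delta_*L)\to\Delta_*L'.
\]
The pair $(\Phi,\eta)$ carries pairings $F\otimes G\to L$ to pairings $\Phi F\otimes\Phi G\to L'$, and symmetric forms to symmetric forms. We call it a \emph{form functor} $(Y,L)\to(Y',L')$ if it preserves perfect complexes and perfect pairings. The second condition says that the induced map $\Phi D_LF\to D_{L'}\Phi F$ is an equivalence for all $F\in\Perf(Y)$.
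\end{definition}

\begin{construction}
The functor $\sA\mapsto(\sA\otimes\sA)^{hC_2}$ from $\sV$ to $\infty$-categories is lax symmetric monoidal. Its Grothendieck construction is therefore a symmetric monoidal $\infty$-category. The objects are pairs $(\sA,c)$ with $c\in(\sA\otimes\sA)^{hC_2}$, and the morphisms are pairs $(\Phi,\eta:(\Phi\otimes\Phi)c\to c')$. Let $\sF_B$ be the subcategory whose objects are the pairs
\[
(Y,L):=(\D(Y),\Delta_*L)
\]
and whose morphisms are the form functors. It is essentially small, since a form functor preserves compact objects.

A tensor product of form functors is a form functor, because both conditions in Definition~\ref{def:FormFunctor} can be tested on the generators $F\boxtimes F'$. So $\sF_B$ is symmetric monoidal, with
\[
(Y,L)\otimes(Y',L')=(Y\times Y',L\boxtimes L'),\qquad\one=(B,\sO_B).
\]
Forgetting $B$-linearity, we may send $(Y,L)$ to $\Perf(Y)$ with the symmetric bilinear functor $(F,G)\mapsto\hom(F\boxtimes G,\Delta_*L)$, that is, with the duality $D_L$. Form functors become duality-preserving functors, and so $\bGW$ is a functor on $\sF_B$.
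\end{construction}

\begin{examples}\label{ex:FormFunctors}\leavevmode
\begin{enumerate}
\item A form functor $\one\to(Y,L)$ is the same as an $L$-valued Poincar\'e complex $(P,\phi)$ on $Y$. It sends $\form{1}\in\GW(B)$ to $[P,\phi]$.
\item A map $f:Y'\to Y$ gives a form functor $f^*:(Y,L)\to(Y',f^*L)$, with $\eta$ the base-change map $(f\times f)^*\Delta_*L\to\Delta_*f^*L$. This is the usual pullback of forms. The space of all equivariant maps between these two complexes is the discrete set $\Gamma(Y',\sO)$, in which $\eta$ is the element $1$. So pullbacks are compatible with composition and products, with no higher coherences to check, and we obtain a symmetric monoidal functor
\[
\iota:\Sm_B^\op\to\sF_B,\qquad\iota Y=(Y,\sO_Y).
\]
\end{enumerate}
\end{examples}

\begin{lemma}\label{lem:Scalar}
Let $z$ be an endomorphism of $(Y,L)$ in $\sF_B$ whose image in $\sV$ is homotopic to the identity. Then $z\simeq(\id,a)$ for a unit $a\in\Gamma(Y,\sO)^\times$; in particular, $z$ is invertible. If $a$ is a square, then $z\simeq\id$.
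\end{lemma}

\begin{proof}
As $\Delta_*L$ is a shift of a sheaf, its space of endomorphisms is the discrete set $\Gamma(Y,\sO)$, on which $C_2$ acts trivially. Thus $z\simeq(\id,a)$ for a function $a$. This pair multiplies every pairing by $a$, so $a$ is a unit. Multiplication by a unit $b$ is an automorphism of $\id_{\D(Y)}$ that acts on $(\id\otimes\id)(\Delta_*L)$ by $b^2$, so $(\id,b^2)\simeq(\id,1)$.
\end{proof}

\subsection{The hermitian K-theory spectrum}

\begin{construction}\label{con:BO}
Define $E_n:\sF_B\to\Spc_\bullet$ by $E_n(A):=\Omega^\infty\bGW(A\otimes(B,\sO[1])^{\otimes n})$, so that
\[
E_n(Y,L)=\Omega^\infty\bGW(Y,L[n]).
\]
These functors are motivic by Theorem~\ref{thm:GW}(i) and (ii). The composite
\[
\one\xr{\beta}(\A^1,\sO[1])\to(\G_m,\sO[1])
\]
factors uniquely through the zero object $(\emptyset,\sO)$ of $\sF_B$. Tensoring with this diagram gives natural maps $E_n\to\Omega_\T E_{n+1}$, which are equivalences by Theorem~\ref{thm:GW}(iii). Thus $E$ is an $\sF_B$-spectrum.

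Its restriction $\BO:=\iota^*E$ is the hermitian K-theory spectrum. When $2$ is invertible, these spaces and bonding maps are the ones that define the spectrum of Panin--Walter \cite{PW} used in \cite{LR}. Its unit is $\form{1}\in\GW(B)=[1_B,\BO]$, and the map $u$ of the introduction is $u(f):=\form{1}\circ f$.
\end{construction}

For a field $k$, Morel's isomorphism $\GW(k)\simeq\End(1_k)$ sends $\form{a}$ to the stable class of the map $m_a:\T\to\T$, $t\mapsto at$ \cite[Theorem 6.40]{Morel}. (Morel computes the corresponding sheaf over a perfect field; the statement for all fields follows by continuity from the prime field.) We recall why $u$ is compatible with it.

\begin{lemma}\label{lem:Morel}
Under Morel's isomorphism, $u:\End(1_k)\to\GW(k)$ is the identity.
\end{lemma}

\begin{proof}
By the definition of the bonding maps, $u(m_a)$ is characterized by $u(m_a)\cdot\beta=m_a^*\beta$ in $[\T,\iota^*E_1]$. Now $m_a^*\beta$ is the Koszul complex of $at$. Multiplication by $a$ in degree $1$ identifies it with the Koszul complex of $t$, with its form scaled by $a^{-1}$. So $u(m_a)=\form{a^{-1}}=\form{a}$, and these classes generate $\GW(k)$.
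\end{proof}

\section{Duality for smooth projective schemes}\label{sec:Dual}

In this section, we compute the dual and the Euler characteristic of $\iota X$ in $\sF_B$. We use Grothendieck duality in the following form; see \cite[Chapter III, \S\S7--11]{Hartshorne} and \cite[Chapters 2 and 3]{Conrad}. Recall that for a regular immersion $s:Y\to Z$ with ideal $I$, the Koszul complex identifies the graded algebra $\rH_*(s^*s_*\sO_Y)$ with $\Lambda^*(I/I^2)$.

\begin{theorem}\label{thm:GD}
Let $p:Z\to Y$ be a smooth projective morphism of relative dimension $d$ in $\Sm_B$, with trace map $\Tr_p:p_*\Omega^d_{Z/Y}[d]\to\sO_Y$.
\begin{enumerate}
\item If $F$ is perfect, then so is $p_*F$, and $\Tr_p$ induces an equivalence
\[
p_*\sHom(F,\Omega^d_{Z/Y}[d])\simeq\sHom(p_*F,\sO_Y).
\]
\item The map $\Tr_p$ commutes with flat base change.
\item Let $s$ be a section of $p$ with ideal $I$, and let $\gamma:s_*\sO_Y\to\Omega^d_{Z/Y}[d]$ be the unique map with $\Tr_p\circ p_*\gamma=\id$. Then $\rH_d(s^*\gamma):\Lambda^d(I/I^2)\to s^*\Omega^d_{Z/Y}$ is given by
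\[
t_1\wedge\dots\wedge t_d\mapsto\varepsilon_d\,dt_1\wedge\dots\wedge dt_d,
\]
where the sign $\varepsilon_d=\pm1$ depends only on $d$.
\end{enumerate}
\end{theorem}

Part (iii) is the normalization of the trace by the residue of $dt_1\wedge\dots\wedge dt_d/(t_1\cdots t_d)$. We state it up to a universal sign so as not to depend on the conventions of the references.

From now on, $\pi:X\to B$ is smooth and projective of relative dimension $d$. Let $p_1,p_2:X\times X\to X$ be the projections, and set
\[
\omega:=\Omega^d_{X/B}[d],\qquad\sO_\Delta:=\Delta_*\sO_X,\qquad A:=\iota X=(X,\sO_X),\qquad A':=(X,\omega).
\]

\begin{construction}\label{con:Dual}
The functor $\pi_*$ is a morphism in $\sV$ by the projection formula. Equip it with the equivariant map
\[
\eta:(\pi\times\pi)_*\Delta_*\omega=\pi_*\omega\xr{\Tr}\sO_B.
\]
By Theorem~\ref{thm:GD}(i), this is a form functor $\pi_*:A'\to\one$. It is the usual pushforward of forms, as in \cite{CH} and Construction~\ref{con:Hodge}. We define the evaluation map by
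\[
\ev:A'\otimes A=(X\times X,p_1^*\omega)\xr{\Delta^*}A'\xr{\pi_*}\one.
\]

Next, let $\gamma:\sO_\Delta\to p_2^*\omega$ be the map of Theorem~\ref{thm:GD}(iii) for the section $\Delta$ of $p_1$. Composing it with the multiplication of the commutative algebra $\sO_\Delta$ gives a symmetric form
\[
\phi:\sO_\Delta\otimes\sO_\Delta\to\sO_\Delta\xr{\gamma}p_2^*\omega.
\]
By the choice of $\gamma$, the pushforward of $(\sO_\Delta,\phi)$ along $p_1$ is the unit form $(\sO_X,1)$. Hence, by Theorem~\ref{thm:GD}(i), the adjoint $\sO_\Delta\to\sHom(\sO_\Delta,p_2^*\omega)$ of $\phi$ becomes an equivalence after applying $p_{1*}$. Its cone is supported on the diagonal, which is finite over $X$, so the cone vanishes. Thus $(\sO_\Delta,\phi)$ is a Poincar\'e complex, and we take it as our coevaluation map
\[
\delta:\one\to(X\times X,p_2^*\omega)=A\otimes A'.
\]
By Theorem~\ref{thm:GD}(ii), the form functor $\id_A\otimes\pi_*$ is the pushforward along $p_1$. The above description of $p_{1*}(\sO_\Delta,\phi)$ therefore reads
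\begin{equation}\label{eqn:Unit}
(\id_A\otimes\pi_*)\circ\delta\simeq\pi^*:\one\to A.
\end{equation}
\end{construction}

\begin{proposition}\label{prop:Dual}
The maps $\delta$ and $\ev$ exhibit $A'$ as the dual of $A$ in $\sF_B$. The Euler characteristic $\chi(A)$ is the Poincar\'e complex $\pi_*\Delta^*(\sO_\Delta,\phi)$.
\end{proposition}

\begin{proof}
We must show that the composites
\[
z:=(\id_A\otimes\ev)\circ(\delta\otimes\id_A),\qquad z':=(\ev\otimes\id_{A'})\circ(\id_{A'}\otimes\delta)
\]
are homotopic to the identities of $A$ and $A'$. Their images in $\sV$ are
\[
F\mapsto p_{1*}(\sO_\Delta\otimes p_2^*F)\quad\text{and}\quad F\mapsto p_{2*}(p_1^*F\otimes\sO_\Delta),
\]
and both are the identity by the projection formula. By Lemma~\ref{lem:Scalar}, $z'$ is invertible and $z\simeq(\id,a)$ for a unit $a$.

To find $a$, we apply $z$ to the unit form $\pi^*:\one\to A$. We have $\ev\circ(\id_{A'}\otimes\pi^*)\simeq\pi_*\Delta^*p_1^*\simeq\pi_*$, and so \eqref{eqn:Unit} gives
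\[
z\circ\pi^*\simeq(\id_A\otimes\ev)\circ(\delta\otimes\pi^*)\simeq(\id_A\otimes\pi_*)\circ\delta\simeq\pi^*.
\]
This says that the forms $(\sO_X,a)$ and $(\sO_X,1)$ are isometric. Hence $a$ is a square, and $z\simeq\id_A$. It follows that
\[
z'\circ z'\simeq(\ev\otimes\id_{A'})\circ(\id_{A'}\otimes z\otimes\id_{A'})\circ(\id_{A'}\otimes\delta)\simeq z',
\]
where the first identity holds in any monoidal category. As $z'$ is invertible, $z'\simeq\id_{A'}$.

Finally, the symmetry $\tau:A\otimes A'\to A'\otimes A$ is pullback along the exchange of the factors of $X\times X$, which fixes the diagonal. Thus $\chi(A)=\ev\circ\tau\circ\delta\simeq\pi_*\circ\Delta^*\circ\delta$.
\end{proof}

\section{The Hodge form}\label{sec:Hodge}

In this section, we replace $\Delta^*\sO_\Delta$ by its homology and deduce the results stated in the introduction.

\begin{lemma}\label{lem:Homology}
Let $N$ be a line bundle on $Y\in\Sm_B$, let $r$ be an integer, and let $(P,\psi)$ be an $N[r]$-valued Poincar\'e complex whose homology sheaves $\rH_j:=\rH_j(P)$ are locally free. Then the class $[P,\psi]\in\GW(Y,N[r])$ depends only on the sheaves $\rH_j$ and, if $r$ is even, on the induced pairing $\rH_{r/2}\otimes\rH_{r/2}\to N$.
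\end{lemma}

\begin{proof}
Since the $\rH_j$ are locally free, $\psi$ induces perfect pairings $\rH_j\otimes\rH_{r-j}\to N$. Put $F:=\tau_{\ge r/2}P$ and $M:=\rH_{r/2}[r/2]$, where $\rH_{r/2}$ and $M$ are zero if $r$ is odd. The complex $F\otimes F$ has no homology below degree $r$, and its homology in degree $r$ is $\rH_{r/2}\otimes\rH_{r/2}$. So the projection $F\to M$ induces a $C_2$-equivariant equivalence of discrete spaces
\[
\Hom(\rH_{r/2}\otimes\rH_{r/2},N)\simeq\Map(M\otimes M,N[r])\xr{\sim}\Map(F\otimes F,N[r]).
\]
Therefore $\psi|_F$ is pulled back from a unique symmetric form $\psi_M$ on $M$, which is nondegenerate and is determined by the pairing on $\rH_{r/2}$.

The form $\psi\perp(-\psi_M)$ thus vanishes along $F\to P\oplus M$. This map is a Lagrangian, because the sequence $F\to P\oplus M\to D_{N[r]}F$ is short exact on homology. Indeed, in degrees above $r/2$ the first map is an isomorphism and the last term is zero. In degrees below $r/2$ the first term is zero and the second map is an isomorphism. In degree $r/2$ we have the diagonal Lagrangian of $\rH_{r/2}\oplus\rH_{r/2}$.

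By \eqref{eqn:Metabolic}, we get $[P,\psi]+[M,-\psi_M]=\hyp[F]$. The case $P=M$ gives $[M,\psi_M]+[M,-\psi_M]=\hyp[M]$. Subtracting,
\[
[P,\psi]=[M,\psi_M]+\sum_{j>r/2}(-1)^j\hyp[\rH_j].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Both sides are additive for disjoint unions, so we may assume that $X$ has constant relative dimension $d$. By Proposition~\ref{prop:Dual}, we may apply Proposition~\ref{prop:Compare} to the $\sF_B$-spectrum of Construction~\ref{con:BO} and $x=\form{1}$. This gives
\[
u(\chi(X/B))=\pi_*[\Delta^*\sO_\Delta,\Delta^*\phi],
\]
where $\pi_*:\GW(X,\omega)\to\GW(B)$ is induced by the form functor $\pi_*$.

The homology algebra of $\Delta^*\sO_\Delta$ is $\Lambda^*\Omega^1_{X/B}$, and $\Delta^*\phi$ is multiplication followed by $\Delta^*\gamma$. By Theorem~\ref{thm:GD}(iii), the induced pairing on homology is $\varepsilon_d$ times the wedge product. Lemma~\ref{lem:Homology} gives
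\[
[\Delta^*\sO_\Delta,\Delta^*\phi]=\Big[\bigoplus_j\Omega^j_{X/B}[j],\ \varepsilon_d\cdot\wedge\Big]\in\GW(X,\omega),
\]
and hence
\[
u(\chi(X/B))=[\Hdg(X/B),\varepsilon_d\Tr].
\]

If $d$ is odd, Lemma~\ref{lem:Homology} lets us replace $\varepsilon_d$ by $1$ before pushing forward. If $d$ is even, we determine the universal sign $\varepsilon_d$ by applying the last formula to $\P^d$ over $\R$. The right side is then $\R[h]/(h^{d+1})$ with the form $\varepsilon_d\Tr(xy)$. This is the sum of $\form{\varepsilon_d}$ and a hyperbolic form, so it has signature $\varepsilon_d$. Real realization is symmetric monoidal and sends $m_a$ to a map of degree $\operatorname{sign}(a)$. By Lemma~\ref{lem:Morel}, the signature of the left side is therefore the topological Euler characteristic of $\P^d(\R)$, which is $1$. So $\varepsilon_d=1$.
\end{proof}

\begin{corollary}\label{cor:LocFree}
If the sheaves $\mathrm{R}^i\pi_*\Omega^j_{X/B}$ are locally free, then
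\[
u(\chi(X/B))=\Big[\bigoplus_{i,j}\mathrm{R}^i\pi_*\Omega^j_{X/B}[j-i],\ \Tr\Big]\in\GW(B),
\]
where the form is the cup product followed by the trace map.
\end{corollary}

\begin{proof}
The Poincar\'e complex on the right is the homology of $(\Hdg(X/B),\Tr)$. Apply Theorem~\ref{thm:Main} and Lemma~\ref{lem:Homology} with $r=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Field}]
Combine Corollary~\ref{cor:LocFree} with Lemma~\ref{lem:Morel}.
\end{proof}

\begin{remark}
In \cite[Theorem 8.6]{LR}, the Hodge form is written as in Corollary~\ref{cor:LocFree} for every $X$. Without local freeness, the cup product pairing on these sheaves can be degenerate, since it kills torsion. The expression must then be read as the pushforward of $(\bigoplus_j\Omega^j_{X/B}[j],\wedge)$, which is how it arises in \cite[\S8.4]{LR} and how we defined $\Hdg(X/B)$. Thus Theorem~\ref{thm:Main} is part (2) of that theorem without its injectivity hypothesis, and part (1) follows by applying $\GW(B)\to\W(B)$. Part (3) is the following statement.
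\end{remark}

\begin{corollary}
Let $B$ be smooth over a perfect field of characteristic not two. Let $\sGW$ be the sheaf of Grothendieck-Witt groups, identified by Morel's theorem with the homotopy sheaf $\pi_{0,0}$ of the sphere spectrum. Then $\chi(X/B)$ and $[\Hdg(X/B),\Tr]$ have the same image in $\rH^0(B,\sGW)$.
\end{corollary}

\begin{proof}
This sheaf is unramified \cite[\S3.2]{Morel}, so a section is determined by its values at the generic points of $B$. Both classes commute with restriction to a generic point, where they agree by Corollary~\ref{cor:Field}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJL} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and J.~Lipman, \emph{Bivariance, Grothendieck duality and Hochschild homology, II: The fundamental class of a flat scheme-map}, Adv. Math. \textbf{257} (2014).

\bibitem{ABOWZ} N.~Arcila-Maya, C.~Bethea, M.~Opie, K.~Wickelgren and I.~Zakharevich, \emph{Compactly supported $\A^1$-Euler characteristic and the Hochschild complex}, arXiv:2003.09457.

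\bibitem{BW} T.~Bachmann and K.~Wickelgren, \emph{$\A^1$-Euler classes: six functors formalisms, dualities, integrality and linear subspaces of complete intersections}, arXiv:2002.01848.

\bibitem{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{CDH1} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023).

\bibitem{CDH2} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem{CDH3} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck-Witt groups of rings}, Ann. of Math. \textbf{204} (2026), 119--220.

\bibitem{CHN} B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136.

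\bibitem{CH} B.~Calm\`es and J.~Hornbostel, \emph{Push-forwards for Witt groups of schemes}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, arXiv:1001.0228.

\bibitem{Conrad} B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, arXiv:2103.13911.

\bibitem{Hoyois} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem{HL} M.~Hoyois and M.~Land, \emph{Grothendieck-Witt theory of derived schemes}, arXiv:2508.08905.

\bibitem{LR} M.~Levine and A.~Raksit, \emph{Motivic Gau{\ss}-Bonnet formulas}, Algebra Number Theory \textbf{14} (2020), 1801--1851.

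\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Morel} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{PW} I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum BO}, St. Petersburg Math. J. \textbf{30} (2019).

\bibitem{Robalo} M.~Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015).

\bibitem{Schlichting} M.~Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem{Voevodsky} V.~Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math., Extra Vol. ICM 1998, I.

\end{thebibliography}

\end{document}
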